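\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=30mm]{geometry}

\newcommand{\A}{\mathcal A}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Scal}{\mathcal S}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Ac}{\mathrm{Ac}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Coker}{\mathrm{Coker}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Prod}{\mathrm{Prod}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\Str}{\mathrm{Str}}
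\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{mainthm}{Main Theorem}

\title[Relative resolutions and the weak Vop\v enka principle]{Relative resolutions of unbounded complexes\\ and the weak Vop\v enka principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18G25, Secondary 18G80, 18N40, 03E55.}

\begin{document}

\begin{abstract}
We settle the existence problem for the model structures of relative homological algebra on unbounded complexes. The statement that every injective (or every projective) class in a Grothendieck category induces such a model structure is equivalent to the weak Vop\v enka principle, and so is its special case for Abelian groups. If the principle fails, for example if there are no measurable cardinals, then some relative derived categories of Abelian groups are not even locally small. For the classes that come from an adjunction between locally presentable categories, the model structure exists with no large cardinal hypothesis and no exactness condition on products.
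\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Relative homological algebra, in the form given to it by Eilenberg and Moore \cite{EM}, starts from an Abelian category $\A$ and an injective class $\I\subseteq\A$, that is, a preenveloping class closed under summands. The objects of $\I$ take the place of the injectives, and the quasi-isomorphisms are replaced by the maps that become quasi-isomorphisms under $\Hom_\A(-,I)$, for all $I\in\I$. Inverting these maps gives the relative derived category $\D(\A;\I)$. There is a dual theory for projective classes. For half-bounded complexes no further hypothesis is needed, as resolutions can be built one degree at a time. For unbounded complexes there is no degree from which to start. In the absolute case this obstacle was overcome long ago for modules and sheaves \cite{Spal}, and then for all Grothendieck categories (see the introduction of \cite{HPSV} for the history). The ordinary derived category is now known to be locally small for every locally presentable Abelian category \cite{PS}.

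The relative case was taken up in 2002 by Christensen and Hovey \cite{CH}. They defined the expected model structure on $\Ch(\A)$, proved that it exists precisely when every complex has a suitable resolution, and built such resolutions for projective classes under either of two smallness hypotheses. They also stressed one consequence: the morphisms between two objects of the relative derived category then form a set. For injective classes, Chach\'olski, Neeman, Pitsch and Scherer \cite{CNPS} showed that Spaltenstein's construction works under a relative version (Ab.4$^*$)-$\I$-$k$ of an axiom of Roos, and that it can fail otherwise, even over a commutative Noetherian ring. Herbera, Pitsch, Saor\'in and Virili \cite{HPSV} showed that the same example defeats several other constructions. They obtained the model structure under (Ab.4$^*$)-$\I$-$k$ and, refining \cite{Vir}, for injective classes of injectives in a Grothendieck category. These works leave open whether any hypothesis on $\I$ is needed:

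\smallskip\noindent{\bf Questions.} {\em Let $\A$ be a category of modules, or a Grothendieck category, and let $\I$ be an injective (or projective) class in $\A$.
\begin{enumerate}
\item[\rm (Q.1)] Does $\I$ always induce a model structure on $\Ch(\A)$?
\item[\rm (Q.2)] Is $\D(\A;\I)$ always locally small?
\end{enumerate}}

We show that both questions are equivalent to a large cardinal axiom. The weak Vop\v enka principle (WVP) states that the opposite of the ordered class of ordinals cannot be fully embedded in the category of graphs.

\begin{mainthm}
The following statements are equivalent:
\begin{enumerate}
\item WVP holds;
\item in every locally presentable Abelian category $\A$ (e.g., in every Grothendieck category), each injective class and each projective class induces a model structure on $\Ch(\A)$;
\item $\D(\Ab;\I)$ is locally small for each injective class $\I$ of Abelian groups;
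\item $\D(\Ab;\Pcal)$ is locally small for each projective class $\Pcal$ of Abelian groups.
\end{enumerate}
If WVP fails, the counterexamples to {\rm(3)} and {\rm(4)} can be chosen to contain all the pure-injective and all the pure-projective groups, respectively.
\end{mainthm}

WVP implies that there is a proper class of measurable cardinals \cite{ART}, and Wilson \cite{Wil2} proved that it is equivalent to ``Ord is Woodin''. Hence, both questions have a negative answer in G\"odel's constructible universe, and a positive one in $V_\delta$ when $\delta$ is a Woodin cardinal. In the negative case, no model structure whatsoever has the prescribed weak equivalences. In the classical examples of derived categories that are not locally small (see \cite{CN}), already some $\mathrm{Ext}^1$ is a proper class. In ours the half-bounded theory works as usual, and the problem only appears for unbounded complexes.

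Large cardinals are not needed for many of the classes met in practice. We prove in ZFC that the model structure exists whenever $\I$ consists of the summands of the values of a right adjoint defined on a locally presentable category (Theorem~\ref{thm_presentable}). Over any ring, this covers all the injective classes of pure-injective modules, all the definable classes, and the right-hand classes of all the cotorsion pairs generated by a set, with no (Ab.4$^*$)-$\I$-$k$ assumption.

The use of Vop\v enka-type principles to produce localizations of triangulated categories goes back to \cite{CGR}, and the local smallness of $\D(\A;\I)$ under WVP can also be extracted from the work of Casacuberta and Guti\'errez \cite{CG}. To get the model structure, we prove in addition that every local complex is homotopy equivalent to a complex with terms in $\I$. In the other direction, Prze\'zdziecki \cite{Prz} showed that the failure of WVP yields a limit-closed class of Abelian groups which is not reflective, and we use his method to pass from graphs to groups. Our main task, however, is a different one: we need a class $\I$ that \emph{is} preenveloping, but whose fibrant complexes are not. We start from an inverse system of periodic complexes indexed by all the ordinals. Into $\I$ we put the cocycles of the complexes that measure the difference between each member of the system and the homotopy limit of its predecessors. This makes the whole system fibrant. On the other hand, each difference depends only on a tail of the system, and this allows us to construct preenvelopes. The idea of a class-long construction whose individual steps are all small was suggested by the examples of non-reflective intersections of reflective subcategories (see \cite{AR88}).

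\medskip
The paper is organized as follows. Section~\ref{sec_prelim} fixes the notation and states the results that we quote. In Section~\ref{sec_criterion} we show that the model structure exists if and only if the $\I$-acyclic complexes form a precovering class. The positive results are deduced in Section~\ref{sec_positive}. Section~\ref{sec_ladders} contains the construction of the counterexamples from a combinatorial datum, that we call a ladder. In Section~\ref{sec_groups} we realize ladders in Abelian groups when WVP fails, and we prove the Main Theorem. Section~\ref{sec_examples} collects examples and applications.

\section{Preliminaries and notations}\label{sec_prelim}

We work in G\"odel--Bernays set theory with global choice, which is conservative over ZFC. All categories are locally small, except possibly for localizations. A localization is {\bf locally small} if, for any two objects, there is a set of zigzags representing all the morphisms between them.

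\smallskip\noindent
{\bf Cochain complexes.}
Given an Abelian category $\A$, we write $\Ch(\A)$ for the category of unbounded cochain complexes and $\K(\A)$ for its homotopy category. The coboundaries and cocycles of $X^\bullet$ are $B^n(X^\bullet)$ and $Z^n(X^\bullet)$, and $S^n(A)$ is the stalk complex with $A$ in degree $n$. For a class $\X$ of complexes, $\X^\perp$ and ${}^\perp\X$ are its orthogonal classes with respect to $\Hom_{\K(\A)}$. If an object $D$ comes with an endomorphism $\delta$ such that $\delta^2=0$, we write
\[
\widetilde D:=(\cdots\longrightarrow D\overset{\delta}\longrightarrow D\overset{\delta}\longrightarrow D\longrightarrow\cdots)\in\Ch(\A).
\]

\smallskip\noindent
{\bf Approximations.}
Let $\X$ be a class of objects in a category. An {\bf $\X$-preenvelope} of $A$ is a map $A\to X$, with $X\in\X$, through which all maps from $A$ to objects of $\X$ factor. The class is {\bf preenveloping} if each object has an $\X$-preenvelope. {\bf Precovers} and {\bf precovering} classes are defined dually. We denote by $\Prod(\X)$ (resp., $\Add(\X)$) the class of summands of products (resp., coproducts) of objects in $\X$.

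\begin{lem}[Neeman]\label{lem_neeman}
Let $\A$ be a bicomplete Abelian category and $\X$ a thick subcategory of $\K(\A)$. Then, $\X$ is precovering in $\Ch(\A)$ if and only if each complex $X^\bullet$ fits in a triangle $Y^\bullet\to X^\bullet\to C^\bullet\to\Sigma Y^\bullet$ with $Y^\bullet\in\X$ and $C^\bullet\in\X^\perp$. Dually, $\X$ is preenveloping in $\Ch(\A)$ if and only if there are such triangles with $Y^\bullet\in{}^\perp\X$ and $C^\bullet\in\X$.
\end{lem}
\begin{proof}
All the null-homotopic maps into $X^\bullet$ factor through one contractible complex, and $\X$ contains the contractible complexes. So $\X$ is precovering in $\Ch(\A)$ if and only if it is precovering in $\K(\A)$. Idempotents split in $\K(\A)$, as it has countable coproducts \cite[Proposition~3.2]{BN}. By \cite[Proposition~1.4]{Nee}, the inclusion of a precovering thick subcategory in a triangulated category with split idempotents has a right adjoint, and this gives the triangles. Conversely, the first map of such a triangle is a precover in $\K(\A)$.
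\end{proof}

\smallskip\noindent
{\bf Relative model structures.}
An {\bf injective class} in a bicomplete Abelian category $\A$ is a preenveloping class $\I$ such that $\I=\Prod(\I)$. A map $f$ in $\A$ is an {\bf $\I$-monomorphism} if $\Hom_\A(f,I)$ is surjective for all $I\in\I$. A chain map $f$ is an {\bf $\I$-weak equivalence} if $\Hom_\A(f,I)$ is a quasi-isomorphism for all $I\in\I$. Equivalently, its cone belongs to the thick subcategory of {\bf $\I$-acyclic} complexes
\begin{equation}\label{eq_acyclic}
\Ac_\I:=\{X^\bullet:\Hom_\A(X^\bullet,I)\text{ is exact for all }I\in\I\}={}^\perp\{S^n(I):I\in\I,\ n\in\Z\}.
\end{equation}
Let $\W_\I$ be the class of $\I$-weak equivalences, $\Ccal_\I$ that of degree-wise $\I$-monomorphisms, and $\F_\I$ that of the maps with the right lifting property with respect to $\Ccal_\I\cap\W_\I$. We say that $\I$ {\bf induces a model structure} if $(\W_\I,\Ccal_\I,\F_\I)$ is a model structure on $\Ch(\A)$. As in \cite{HPSV}, factorizations are not required to be functorial. In this case, $\D(\A;\I):=\Ch(\A)[\W_\I^{-1}]$ is locally small. A complex $E^\bullet$ is {\bf $\I$-fibrant} if $E^\bullet\to0$ is in $\F_\I$, and an {\bf $\I$-fibrant replacement} is an $\I$-weak equivalence with $\I$-fibrant target.

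\begin{thm}[{\cite[Theorem~2.2 and Lemma~2.4]{CH}; see \cite[Theorem~7.10]{HPSV}}]\label{thm_CH}
Let $\I$ be an injective class in a bicomplete Abelian category.
\begin{enumerate}
\item A complex is $\I$-fibrant if and only if it belongs to $\Ac_\I^\perp$ and all its terms are in $\I$.
\item $\I$ induces a model structure if and only if each complex has an $\I$-fibrant replacement.
\end{enumerate}
\end{thm}

A {\bf projective class} $\Pcal$ in $\A$ is an injective class in $\A^\op$. We use the dual terminology for it, and the notations $\Ac_\Pcal$ and $\D(\A;\Pcal)$.

\smallskip\noindent
{\bf The weak Vop\v enka principle.}
We refer to \cite{AR} for locally presentable and accessible categories. A {\bf graph} is a set with a binary relation. {\bf WVP} says that there is no sequence of graphs $(G_\alpha)$, indexed by all the ordinals, with exactly one homomorphism $G_\beta\to G_\alpha$ if $\alpha\leq\beta$, and none if $\alpha>\beta$. By a theorem of Wilson \cite{Wil1} (see also \cite{Wil2}), one gets an equivalent principle if ``exactly one'' is replaced by ``at least one''. This has the following consequence, due to Ad\'amek and Rosick\'y \cite{AR93}.

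\begin{lem}\label{lem_WVP}
Assume WVP. Then, each class $\X$ that is closed under products in a locally presentable category $\Lcal$ is preenveloping.
\end{lem}
\begin{proof}
Suppose that $A$ has no $\X$-preenvelope. In the comma category $A/\Lcal$, define recursively $P_\alpha:=\prod_{\gamma<\alpha}Q_\gamma$, and choose an object $Q_\alpha$, with target in $\X$, that receives no morphism from $P_\alpha$. There is a morphism $P_\beta\to P_\alpha$ if and only if $\alpha\leq\beta$. As $A/\Lcal$ is locally presentable, it embeds fully in the category of graphs \cite[1.57 and 2.65]{AR}, a contradiction.
\end{proof}

\section{Fibrant replacements via approximations}\label{sec_criterion}

In this section $\I$ is an injective class in a bicomplete Abelian category $\A$. We show that, up to homotopy equivalence, the condition on the terms in Theorem~\ref{thm_CH}(1) is automatic.

\subsection{Complexes that are contractible modulo $\I$}
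Write $f\equiv g$ if $f-g$ factors through an object of $\I$. For chain maps, this is understood degree-wise. The relation is compatible with sums and compositions. Since $\I=\Prod(\I)$, a map into a product is $\equiv0$ as soon as all its components are, and $\id_A\equiv0$ if and only if $A\in\I$.

\begin{lem}\label{lem_contraction}
Given $C^\bullet\in\Ac_\I^\perp$, there are maps $h^n\colon C^n\to C^{n-1}$ such that $dh+hd\equiv\id$.
\end{lem}
\begin{proof}
Fix $n\in\Z$ and an $\I$-preenvelope $\eta\colon C^n\to I$. Then $j:=(d^n,\eta)^t$ is an $\I$-monomorphism, so the complex
\[
0\longrightarrow C^n\overset{j}\longrightarrow C^{n+1}\oplus I\longrightarrow\Coker(j)\longrightarrow0,
\]
placed in degrees $n$, $n+1$ and $n+2$, is $\I$-acyclic. It maps to $C^\bullet$ by the identity, the projection, and the map induced by $(d^{n+1},0)$. This chain map is null-homotopic. Looking at degree $n$, we find $s^n\colon C^n\to C^{n-1}$ and $t^{n+1}\colon C^{n+1}\to C^n$ such that
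\[
d^{n-1}s^n+t^{n+1}d^n\equiv\id_{C^n}.
\]
Composing these relations with the differentials gives $d^nt^{n+1}d^n\equiv d^n\equiv d^ns^{n+1}d^n$, for all $n$. Now let $h^n:=t^nd^{n-1}s^n$. Then $d^{n-1}h^n\equiv d^{n-1}s^n$ and $h^{n+1}d^n\equiv t^{n+1}d^n$, as desired.
\end{proof}

The next step is a version of the Eilenberg swindle.

\begin{prop}\label{prop_terms}
Each $C^\bullet\in\Ac_\I^\perp$ is homotopy equivalent to an $\I$-fibrant complex.
\end{prop}
\begin{proof}
The null-homotopic map $dh+hd$ of Lemma~\ref{lem_contraction} factors through a contractible complex $D^\bullet$. So there are chain maps $\phi\colon C^\bullet\to D^\bullet$ and $\pi\colon D^\bullet\to C^\bullet$ with $\pi\phi\equiv\id$. Then $e:=\phi\pi$ satisfies $e^2\equiv e$, $e\phi\equiv\phi$ and $\pi e\equiv\pi$. Consider the contractible complex $K^\bullet:=(D^\bullet)^\N$ and the chain maps given, in element notation, by
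\begin{align*}
u&\colon C^\bullet\oplus K^\bullet\to K^\bullet,&(c,x_0,x_1,\dots)&\mapsto(\phi c+(1-e)x_0,\ ex_0+(1-e)x_1,\ ex_1+(1-e)x_2,\dots),\\
v&\colon K^\bullet\to C^\bullet\oplus K^\bullet,&(y_0,y_1,\dots)&\mapsto(\pi y_0,\ (1-e)y_0+ey_1,\ (1-e)y_1+ey_2,\dots).
\end{align*}
Computing component by component, we get $uv\equiv\id$ and $vu\equiv\id$.

Let $w:=\id-uv$ and let $s$ be a contraction of $K^\bullet$, so that $w=d(sw)+(sw)d$. As $w\equiv0$, we can write $s^nw^n=b^na^n$, with $a^n\colon K^n\to I^n$, $b^n\colon I^n\to K^{n-1}$ and $I^n\in\I$. Let $L^\bullet$ be the contractible complex with $L^n:=I^n\oplus I^{n+1}$ and $d(x,y):=(y,0)$. The formulas
\[
a(x):=(a^nx,\,a^{n+1}dx)\qquad\text{and}\qquad b(x,y):=db^nx+b^{n+1}y
\]
define chain maps $a\colon K^\bullet\to L^\bullet$ and $b\colon L^\bullet\to K^\bullet$ with $ba=w$. Hence $(u,b)\circ(v,a)^t=\id_{K^\bullet}$, and
\[
C^\bullet\oplus K^\bullet\oplus L^\bullet\cong K^\bullet\oplus E^\bullet,
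\]
where $E^\bullet$ is the image of the idempotent $\id-(v,a)^t\circ(u,b)$. This idempotent is $\equiv0$, because $vu\equiv\id$ and the terms of $L^\bullet$ are in $\I$. Thus, $E^n\in\I$ for all $n$. As $K^\bullet$ and $L^\bullet$ are contractible, $E^\bullet$ is homotopy equivalent to $C^\bullet$, and it is $\I$-fibrant by Theorem~\ref{thm_CH}(1).
\end{proof}

\subsection{The existence criterion}

\begin{thm}\label{thm_criterion}
The following are equivalent for an injective class $\I$ in a bicomplete Abelian category $\A$:
\begin{enumerate}
\item $\I$ induces a model structure;
\item $\Ac_\I$ is precovering in $\Ch(\A)$;
\item $\Ac_\I^\perp$ is preenveloping in $\Ch(\A)$.
\end{enumerate}
Dually, a projective class $\Pcal$ induces a model structure if and only if $\Ac_\Pcal$ is preenveloping.
\end{thm}
\begin{proof}
By \eqref{eq_acyclic}, ${}^\perp(\Ac_\I^\perp)=\Ac_\I$. So, by Lemma~\ref{lem_neeman}, both (2) and (3) say that each complex has an $\I$-weak equivalence to a complex in $\Ac_\I^\perp$. This is equivalent to (1) by Proposition~\ref{prop_terms} and Theorem~\ref{thm_CH}.
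\end{proof}

We will also need the following source of unbounded fibrant complexes.

\begin{lem}\label{lem_cocycles}
If $E^n\in\I$ and $Z^n(E^\bullet)\in\I$ for all $n\in\Z$, then $E^\bullet\in\Ac_\I^\perp$.
\end{lem}
\begin{proof}
Take a chain map $f\colon Y^\bullet\to E^\bullet$, with $Y^\bullet\in\Ac_\I$, and write $Z^n:=Z^n(E^\bullet)$. The map $f^nd=df^{n-1}\colon Y^{n-1}\to Z^n$ is a cocycle of the exact complex $\Hom_\A(Y^\bullet,Z^n)$, so $f^nd=g^nd$ for some $g^n\colon Y^n\to Z^n$. By the exactness of $\Hom_\A(Y^\bullet,E^n)$, we get $f^n-g^n=h^{n+1}d$ for some $h^{n+1}\colon Y^{n+1}\to E^n$. The chain map $f':=f-hd-dh=g-dh$ takes values in the cocycles, so $f'd=df'=0$. Using again the exactness of $\Hom_\A(Y^\bullet,Z^n)$, we find $t^{n+1}\colon Y^{n+1}\to Z^n$ such that $f'=td=td+dt$. Thus, $f$ is null-homotopic.
\end{proof}

\section{Model structures over locally presentable categories}\label{sec_positive}

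In this section $\A$ is a locally presentable Abelian category, so $\Ch(\A)$ is locally presentable too.

\subsection{Arbitrary classes under WVP}

\begin{thm}\label{thm_WVP}
Assume WVP. Then, each injective class and each projective class in $\A$ induces a model structure.
\end{thm}
\begin{proof}
If $\I$ is an injective class and $\Pcal$ is a projective class, then $\Ac_\I^\perp$ and $\Ac_\Pcal$ are right orthogonal classes in $\K(\A)$. So they are closed under products in $\Ch(\A)$, and they are preenveloping by Lemma~\ref{lem_WVP}. Now apply Theorem~\ref{thm_criterion}.
\end{proof}

\subsection{Presentable classes}

\begin{defn}
An injective (resp., projective) class in $\A$ is {\bf presentable} if it consists of the summands of the values of a right (resp., left) adjoint functor $\Lcal\to\A$, where $\Lcal$ is a locally presentable, not necessarily additive, category.
\end{defn}

Any such functor does define an injective (resp., projective) class, as the unit (resp., counit) of the adjunction provides the approximations. The argument below treats splittings as additional structure. It is modelled on the lifting of accessible model structures in \cite{HKRS,GKR}, whose methods apply directly when $\Lcal$ is a category of modules.

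\begin{lem}\label{lem_split}
Let $\varphi\colon F_0\Rightarrow F_1$ be a natural transformation of accessible functors $\mathcal M\to\Lcal$ between locally presentable categories.
\begin{enumerate}
\item If $F_0$ and $F_1$ preserve colimits, then $\{X:\varphi_X\text{ is a split monomorphism}\}$ is the class of values of a left adjoint defined on a locally presentable category. In particular, it is precovering.
\item If $F_0$ and $F_1$ preserve limits, then $\{X:\varphi_X\text{ is a split epimorphism}\}$ is the class of values of a right adjoint defined on a locally presentable category. In particular, it is preenveloping.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathcal Z$ be the category of pairs $(X,r\colon F_1X\to F_0X)$, where $r\varphi_X=\id$ in case (1), and $\varphi_Xr=\id$ in case (2). Its morphisms are those of $\mathcal M$ that commute with $r$. This is an equifier in an inserter of accessible functors, so it is accessible \cite[2.72 and 2.76]{AR}. The forgetful functor $\mathcal Z\to\mathcal M$ creates any type of limit or colimit that is preserved by $F_0$ and $F_1$. Hence, $\mathcal Z$ is cocomplete in case (1) and complete in case (2), so it is locally presentable \cite[2.47]{AR}. In case (1) the forgetful functor preserves colimits, so it has a right adjoint by the special adjoint functor theorem. In case (2) it is accessible and preserves limits, so it has a left adjoint \cite[1.66]{AR}.
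\end{proof}

\begin{thm}\label{thm_presentable}
Each presentable injective or projective class in $\A$ induces a model structure.
\end{thm}
\begin{proof}
Let $\I$ be defined by $G\colon\Lcal\to\A$, with left adjoint $F$. By adjunction, $f$ is an $\I$-monomorphism if and only if $Ff$ is a split monomorphism. Moreover, $X^\bullet$ is $\I$-acyclic if and only if all the maps $X^n/B^n(X^\bullet)\to X^{n+1}$ are $\I$-monomorphisms, that is, if and only if
\[
\big(F(X^n/B^n(X^\bullet))\big)_{n\in\Z}\longrightarrow\big(F(X^{n+1})\big)_{n\in\Z}
\]
is a split monomorphism in $\Lcal^\Z$. Both sides preserve colimits as functors of $X^\bullet$, so $\Ac_\I$ is precovering by Lemma~\ref{lem_split}(1).

Now let $\Pcal$ be defined by $F\colon\Lcal\to\A$, with right adjoint $G$. Then, $X^\bullet$ is $\Pcal$-acyclic if and only if $(G(X^{n-1}))_{n}\to(G(Z^n(X^\bullet)))_{n}$ is a split epimorphism in $\Lcal^\Z$. Both sides are accessible and preserve limits, so $\Ac_\Pcal$ is preenveloping by Lemma~\ref{lem_split}(2). In both cases, Theorem~\ref{thm_criterion} applies.
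\end{proof}

\section{Relative derived categories that are not locally small}\label{sec_ladders}

\subsection{Ladders and their linearizations}

\begin{defn}
A {\bf ladder} in a category $\Scal$ consists of a direct system $(A_\alpha)$ and an inverse system $(B_\beta)$, both indexed by all the ordinals, and of two objects $U$ and $V$, such that:
\begin{enumerate}
\item[\rm (L.1)] for all $\alpha$ and $\beta$, there is exactly one morphism $p_{\alpha,\beta}\colon A_\alpha\to B_\beta$;
\item[\rm (L.2)] for each $\theta$, there is a family of $\aleph_{\theta+1}$ morphisms $x\colon U\to A_{\theta+1}$ such that the maps $p_{\theta+1,\theta}\circ x$ are all equal, while the maps $p_{\theta+1,\theta+1}\circ x$ are pairwise distinct;
\item[\rm (L.3)] for each $\theta$, there is a family of $\aleph_{\theta+1}$ morphisms $y\colon B_{\theta+1}\to V$ such that the maps $y\circ p_{\theta,\theta+1}$ are all equal, while the maps $y\circ p_{\theta+1,\theta+1}$ are pairwise distinct.
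\end{enumerate}
\end{defn}

Let $R$ be a non-zero commutative ring and $\Lambda:=R[\eps]/(\eps^2)$. Denote by $\Lambda[\Scal]$ the $\Lambda$-linear category with the same objects as $\Scal$, whose morphisms from $A$ to $B$ form the free $\Lambda$-module $\Lambda[\Hom_\Scal(A,B)]$. A {\bf linearization} of $\Scal$ in an Abelian category $\A$ is a fully faithful additive functor $H\colon\Lambda[\Scal]\to\A$, for some $R$. Both notions are self-dual: a ladder in $\Scal$ gives one in $\Scal^\op$, and $H^\op$ is a linearization of $\Scal^\op$ in $\A^\op$.

For the rest of this section, fix a ladder in $\Scal$ and a linearization $H$ of $\Scal$ in a bicomplete, well-powered Abelian category $\A$. We omit $H$ from the notation for morphisms. Each object $HA$ carries the square-zero endomorphism $\eps$, which commutes with all the maps between such objects and defines a complex $\widetilde{HA}$. Let
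\[
M_\alpha:=HA_\alpha\qquad\text{and}\qquad N_\beta:=HB_\beta,
\]
and denote by $u$ and $v$, respectively, all the transition maps of these two systems. By (L.1), we can identify
\begin{equation}\label{eq_pairing}
\Hom_\A(M_\alpha,N_\beta)=\Lambda\,p_{\alpha,\beta}\cong\Lambda,
\end{equation}
and under these identifications $u$ and $v$ induce the identity of $\Lambda$.

\subsection{Framed objects}

\begin{defn}
Given an ordinal $\theta$, a {\bf $\theta$-frame} on $J\in\A$ is a set-indexed family $(b_i\colon J\to N_\theta)_{i\in\Gamma}$ such that the map
\[
\Hom_\A(M_\alpha,J)\longrightarrow\Lambda^\Gamma,\qquad w\mapsto(b_iw)_{i\in\Gamma},
\]
is bijective for all $\alpha\leq\theta$, and also for all those $\alpha>\theta$ for which $\Hom_\A(M_\alpha,J)\neq0$. An object is {\bf $\theta$-framed} if it has a $\theta$-frame.
\end{defn}

The following properties are immediate from \eqref{eq_pairing}:
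\begin{enumerate}
\item[(F.1)] $N_\beta$ is $\beta$-framed, by its identity;
\item[(F.2)] a $\theta$-framed object is $\theta'$-framed for all $\theta'\leq\theta$ (compose the frame with $v$);
\item[(F.3)] if $J$ is $\theta$-framed, then $\Hom_\A(\widetilde M_\alpha,J)$ is exact for all $\alpha$, as it is either zero or a power of the exact complex $\widetilde\Lambda$.
\end{enumerate}

Let $\A_\theta$ be the set of those $X\in\A$ that have set-theoretic rank $<\theta$ and satisfy $|\Hom_\A(X,HV)|\leq\aleph_\theta$. Each object of $\A$ belongs to some $\A_\theta$. Consider the $\theta$-framed objects that are quotients of
\[
X\oplus M_\theta^{(\Lambda^{\Delta})},\qquad\text{for some $X\in\A_\theta$ and some $\Delta\subseteq\Hom_\A(X,N_\theta)$.}
\]
As $\A$ is well-powered, they have a set of representatives up to isomorphism, that we denote by $\mathcal E_\theta$. The following lemma will be our source of preenvelopes.

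\begin{lem}\label{lem_factor}
Let $X\in\A_\theta$ and let $J$ be $(\theta+1)$-framed. Then, each map $g\colon X\to J$ factors through an object of $\mathcal E_\theta$.
\end{lem}
\begin{proof}
Let $(b_i)_{i\in\Gamma}$ be a $(\theta+1)$-frame on $J$, and consider the $\theta$-frame given by $c_i:=vb_i\colon J\to N_\theta$. Define
\[
\Delta:=\{c_ig:i\in\Gamma\}\quad\text{and}\quad W:=\{w\in\Hom_\A(M_\theta,J):c_iw=c_jw\text{ whenever }c_ig=c_jg\}.
\]
The frame identifies $W$ with $\Lambda^\Delta\subseteq\Lambda^\Gamma$. Let $J'\leq J$ be the image of the map $X\oplus M_\theta^{(W)}\to J$ whose components are $g$ and the elements of $W$. As $g$ factors through $J'$, it is enough to show that $J'$ is $\theta$-framed.

By construction, the restriction of $c_i$ to $J'$ depends only on $c_ig$, so these restrictions form a family indexed by $\Delta$. For $\alpha\leq\theta$, the resulting map $\Hom_\A(M_\alpha,J')\to\Lambda^\Delta$ is injective because $J'\leq J$. It is surjective because each $wu$, with $w\in W$, takes values in $J'$.

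To conclude, we show that $\Hom_\A(M_\alpha,J')=0$ for $\alpha>\theta$. Suppose that $f\colon M_\alpha\to J'\leq J$ is non-zero. By the definition of frame, $b_if\neq0$ for some $i\in\Gamma$. Composing with $u\colon M_{\theta+1}\to M_\alpha$, we get
\[
b_ifu=a\,p_{\theta+1,\theta+1},\qquad\text{with $0\neq a\in\Lambda$.}
\]
Since $|\Hom_\A(X,HV)|\leq\aleph_\theta$, the family in (L.3) contains two distinct maps $y$ and $y'$ such that $(y-y')b_ig=0$. For each $w\in W$ we also have $(y-y')b_iw=0$, as $b_iw\in\Lambda\,p_{\theta,\theta+1}$. Hence $(y-y')b_i$ vanishes on $J'$, and so
\[
0=(y-y')b_ifu=a\,(y\,p_{\theta+1,\theta+1}-y'p_{\theta+1,\theta+1}).
\]
This is impossible, because $y\,p_{\theta+1,\theta+1}$ and $y'p_{\theta+1,\theta+1}$ are distinct basis elements of a free $\Lambda$-module.
\end{proof}

\subsection{Comparing $N_\lambda$ with its predecessors}
We now use an augmented version of Roos' standard complex for derived inverse limits (see \cite{Roos}). Fix ordinals $\mu\leq\lambda$. For a finite subset $s$ of the interval $[\mu,\lambda)$, let $m(s):=\min(s\cup\{\lambda\})$, and define
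\[
D_{\mu,\lambda}:=\prod_{s\subseteq[\mu,\lambda)\text{ finite}}N_{m(s)}.
\]
Let $\delta$ be the endomorphism of $D_{\mu,\lambda}$ whose component at $s=\{s_0<\dots<s_{n-1}\}$ is
\begin{equation}\label{eq_delta}
\pr_s\circ\delta:=(-1)^n\eps\circ\pr_s+\sum_{j=0}^{n-1}(-1)^j\,v\circ\pr_{s\setminus\{s_j\}}.
\end{equation}
We have $\delta^2=0$: the alternating sum squares to zero by the usual simplicial computation, $\eps^2=0$, and the mixed terms cancel thanks to the sign $(-1)^n$. Define
\[
Z_{\mu,\lambda}:=\Ker(\delta\colon D_{\mu,\lambda}\to D_{\mu,\lambda}),\qquad D_\lambda:=D_{0,\lambda},\qquad Z_\lambda:=Z_{0,\lambda}.
\]
In particular, $D_0=N_0$ and $Z_0=\Ker(\eps\colon N_0\to N_0)$.

\begin{lem}\label{lem_elementary}
Let $\delta$ be a square-zero endomorphism of an object $D'\oplus D''$ in an Abelian category, and suppose that its component $D'\to D''$ is invertible. Then, the projection $\Ker(\delta)\to D''$ is invertible, and $\delta h+h\delta=\id$ for some $h$.
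\end{lem}
\begin{proof}
The map $D'\oplus D'\to D'\oplus D''$, $(x,y)\mapsto x+\delta y$, is triangular with invertible diagonal entries, so it is an isomorphism. It transforms $\delta$ into $(x,y)\mapsto(0,x)$, and both claims follow.
\end{proof}

\begin{lem}\label{lem_tails}
The following hold for all $\mu<\lambda$:
\begin{enumerate}
\item $Z_{\mu,\lambda}$ is $\mu$-framed;
\item $Z_\lambda\cong Z_{\mu,\lambda}\oplus N$, where $N$ is a product of objects of the form $N_\beta$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Fix $\alpha$. Then $\Hom_\A(M_\alpha,Z_{\mu,\lambda})$ is the kernel of the map induced by $\delta$ on $\Hom_\A(M_\alpha,D_{\mu,\lambda})=\prod_s\Lambda$. This map is given by \eqref{eq_delta}, with $v$ replaced by the identity. Its component $\prod_{\mu\notin s}\Lambda\to\prod_{\mu\in s}\Lambda$ just reindexes along $s\mapsto s\cup\{\mu\}$, so it is invertible. By Lemma~\ref{lem_elementary}, the projections $\pr_s\colon Z_{\mu,\lambda}\to N_{m(s)}=N_\mu$, for the sets $s$ that contain $\mu$, form a $\mu$-frame.

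\smallskip\noindent
(2) The projection $D_\lambda\to D_{\mu,\lambda}$ commutes with $\delta$. Its kernel $K$ is the product of the factors indexed by the sets $s$ with $m(s)<\mu$. Write $K=K'\oplus K''$, according to whether $\mu\notin s$ or $\mu\in s$. For these sets $m(s\cup\{\mu\})=m(s)$, so the component $K'\to K''$ of $\delta$ is a reindexing up to signs. By Lemma~\ref{lem_elementary}, $\delta h+h\delta=\id_K$ for some $h$. If $r\colon D_\lambda\to K$ is the projection, then $\delta hr+hr\delta$ is a retraction onto $K$ that commutes with $\delta$. Hence $D_\lambda\cong D_{\mu,\lambda}\oplus K$, compatibly with $\delta$. Taking kernels and using Lemma~\ref{lem_elementary} again, we get $Z_\lambda\cong Z_{\mu,\lambda}\oplus K''$.
\end{proof}

\subsection{The counterexample}
Let $\J$ be any injective class in $\A$ such that all the complexes $\widetilde M_\alpha$ are $\J$-acyclic, for example the class of zero objects. Define
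\begin{equation}\label{eq_class}
\I:=\Prod\Big(\J\cup\{N_\beta\}_\beta\cup\{Z_\lambda\}_\lambda\cup\bigcup_\theta\mathcal E_\theta\Big),
\end{equation}
where $\beta$, $\lambda$ and $\theta$ range over all the ordinals.

\begin{prop}\label{prop_class}
The following statements hold:
\begin{enumerate}
\item $\I$ is an injective class;
\item $u\colon\widetilde M_0\to\widetilde M_\alpha$ is an $\I$-weak equivalence, for all $\alpha$;
\item $\widetilde N_\lambda\in\Ac_\I^\perp$, for all $\lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Given $X\in\A$, choose $\theta$ such that $X\in\A_\theta$, and a $\J$-preenvelope $X\to J_0$. Consider the set
\[
\mathcal T:=\{J_0\}\cup\{N_\beta:\beta\leq\theta\}\cup\{Z_\lambda:\lambda\leq\theta+1\}\cup\bigcup_{\theta'\leq\theta}\mathcal E_{\theta'}\subseteq\I
\]
and the canonical map $\eta\colon X\to\prod_{T\in\mathcal T}T^{\Hom_\A(X,T)}$, whose target is in $\I$. Let $\X$ be the class of the objects $J$ such that $\Hom_\A(\eta,J)$ is surjective. It is closed under products and summands, and it contains $\mathcal T$ and $\J$. By Lemma~\ref{lem_factor}, it also contains all the $(\theta+1)$-framed objects. By (F.1) and (F.2), it then contains every $N_\beta$ and every $\mathcal E_{\theta'}$. Finally, it contains $Z_\lambda$ for $\lambda>\theta+1$, by Lemma~\ref{lem_tails} with $\mu=\theta+1$. Thus $\I\subseteq\X$, that is, $\eta$ is an $\I$-preenvelope.

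\smallskip\noindent
(2) It is enough to check that $\Hom_\A(\widetilde M_\alpha,J)\to\Hom_\A(\widetilde M_0,J)$ is a quasi-isomorphism for each of the objects $J$ listed in \eqref{eq_class}. For $J=Z_0$ it is an isomorphism, as both sides are $\eps\Lambda$ in each degree. In all the other cases both complexes are exact. This holds by hypothesis for $J\in\J$, and by (F.3) for the remaining objects, since $Z_\lambda$ is $0$-framed for $\lambda>0$ by Lemma~\ref{lem_tails}(1).

\smallskip\noindent
(3) We use induction on $\lambda$. Both $D_\lambda$ and $Z_\lambda$ belong to $\I$, so $\widetilde D_\lambda\in\Ac_\I^\perp$ by Lemma~\ref{lem_cocycles}. Let $F_n^\bullet\leq\widetilde D_\lambda$ be the subcomplex given by the product of the factors with $|s|\geq n$. This is a degree-wise split filtration, with
\[
\widetilde D_\lambda/F_1^\bullet=\widetilde N_\lambda\qquad\text{and}\qquad F_1^\bullet=\varprojlim_nF_1^\bullet/F_n^\bullet.
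\]
For $n\geq1$, the quotient $F_n^\bullet/F_{n+1}^\bullet$ is a product of shifts of complexes $\widetilde N_\beta$ with $\beta<\lambda$, so it belongs to $\Ac_\I^\perp$. Hence, for $Y^\bullet\in\Ac_\I$, the total hom-complex from $Y^\bullet$ to $F_1^\bullet$ is the limit of a sequence of epimorphisms between exact complexes of Abelian groups, and so it is exact. This shows that $F_1^\bullet\in\Ac_\I^\perp$. The triangle $F_1^\bullet\to\widetilde D_\lambda\to\widetilde N_\lambda\to\Sigma F_1^\bullet$ now gives $\widetilde N_\lambda\in\Ac_\I^\perp$.
\end{proof}

\begin{thm}\label{thm_large}
Let $\A$ be a bicomplete, well-powered Abelian category, and let $H$ be a linearization in $\A$ of a category $\Scal$ that contains a ladder. Then, there are an injective class $\I$ and a projective class $\Pcal$ in $\A$ such that neither $\D(\A;\I)$ nor $\D(\A;\Pcal)$ is locally small. Moreover, $\I$ (resp., $\Pcal$) can be chosen to contain any given injective (resp., projective) class relative to which all the complexes $\widetilde{HA}$, with $A\in\Scal$, are acyclic.
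\end{thm}
\begin{proof}
The hypotheses are self-dual, so it is enough to deal with $\I$, that we define by \eqref{eq_class}. Fix $\theta$. By Proposition~\ref{prop_class}(2), each map $x$ in the family of (L.2) defines a morphism
\[
\phi_x:=\big(\widetilde{HU}\overset{x}\longrightarrow\widetilde M_{\theta+1}\overset{u}\longleftarrow\widetilde M_0\big)\qquad\text{in $\D(\A;\I)$.}
\]
By Proposition~\ref{prop_class}(3), the functor $\Hom_{\K(\A)}(-,\widetilde N_{\theta+1})$ inverts the $\I$-weak equivalences, so it is defined on $\D(\A;\I)$. The map that it assigns to $\phi_x$ sends the class of $p_{0,\theta+1}=p_{\theta+1,\theta+1}\circ u$ to the class of $p_{\theta+1,\theta+1}\circ x$.

The components of a null-homotopic map $\widetilde{HU}\to\widetilde N_{\theta+1}$ belong to $\eps\Hom_\A(HU,N_{\theta+1})$. On the other hand, the maps $p_{\theta+1,\theta+1}\circ x$ are distinct basis elements of the free $\Lambda$-module $\Hom_\A(HU,N_{\theta+1})$. So they are pairwise non-homotopic, and the $\phi_x$ are pairwise distinct. Thus, there are at least $\aleph_{\theta+1}$ morphisms $\widetilde{HU}\to\widetilde M_0$ in $\D(\A;\I)$. These two complexes do not depend on $\theta$, so $\D(\A;\I)$ is not locally small.
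\end{proof}

\section{Ladders of Abelian groups}\label{sec_groups}

Let $\Str$ be the category whose objects are the sets endowed with one unary relation $S$ and three binary relations $\prec$, $\lhd$ and $E$, and whose morphisms are the maps that preserve these relations. In this section we show that $\Str$ contains a ladder if WVP fails, and that it always has a linearization in $\Ab$.

\subsection{A ladder from the failure of WVP}
We attach graphs to the elements of an ordinal, in the spirit of the rigidity argument of \cite{Wil1}.

\begin{prop}\label{prop_ladder}
If WVP fails, then $\Str$ contains a ladder.
\end{prop}
\begin{proof}
Let $(G_\gamma)$ be a sequence of graphs that witnesses the failure of WVP. Given an ordinal $\mu$, let $T_\mu$ be the following structure on the disjoint union $\mu\sqcup\bigsqcup_{\gamma<\mu}G_\gamma$. The relation $S$ is the subset $\mu$, the relation $\prec$ is the strict order of $\mu$, we have $g\lhd\gamma$ precisely when $g\in G_\gamma$, and $E$ is the union of the relations of the $G_\gamma$. Let $T_\nu^+$ be obtained from $T_{\nu+1}$ by adding the relation $\nu\prec\nu$.

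A morphism between two such structures consists of a $\prec$-preserving map $f$ between their ordinal parts, and of homomorphisms $G_\gamma\to G_{f(\gamma)}$. So it is the same thing as a $\prec$-preserving map $f$ such that $f(\gamma)\leq\gamma$ for all $\gamma$.

The map $\gamma\mapsto\min(\gamma,\nu)$ defines morphisms $T_\mu\to T_\nu^+$ and, for $\nu\leq\nu'$, also $T_{\nu'}^+\to T_\nu^+$. We claim that any morphism $f\colon T_\mu\to T_\nu^+$ is of this form. If $\gamma\leq\nu$ and $f$ fixes all the ordinals $\xi<\gamma$, then $\xi\prec f(\gamma)$ for all of them. So $f(\gamma)\geq\gamma$, and hence $f(\gamma)=\gamma$. If $\gamma>\nu$, then $\nu=f(\nu)\prec f(\gamma)$, so $f(\gamma)=\nu$.

Now let $A_\alpha:=T_{\omega_\alpha}$, with the inclusions as transition maps, and $B_\beta:=T^+_{\omega_\beta}$, with the maps described above. Condition (L.1) holds by the claim. Let $U$ be a point with empty relations, and let $V$ be the set $\{0,1\}$ with full relations. Morphisms from $U$ are then elements, and morphisms to $V$ are subsets. The elements $\gamma$ with $\omega_\theta\leq\gamma<\omega_{\theta+1}$ witness (L.2), and the corresponding subsets $\{\gamma\}$ witness (L.3).
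\end{proof}

\subsection{Linearization}
The two lemmas below adapt Prze\'zdziecki's almost full embedding of graphs in Abelian groups (\cite{Prz}; see also \cite{GP}), and the second one is a form of Corner's construction \cite{Cor}. We give the proofs because we need coefficients in $\Lambda$, as well as an exactness property.

Let $(R,q)$ be either $(\Z,2)$ or $(\kk[x],x)$, with $\kk$ a field, and let $\Lambda:=R[\eps]/(\eps^2)$. Let $\Str_0$ be the full subcategory of the structures whose underlying set is contained in $\N$. Let $\Omega$ consist of the morphisms of $\Str_0$ and of two more symbols $0$ and $\eps$, so that $|\Omega|=2^{\aleph_0}$. Denote by $\mathcal O$ the category of free $R$-modules $L$ endowed with a family of endomorphisms $(s_i)_{i\in\Omega}$ such that $s_0=0$. Its morphisms are the $R$-linear maps that commute with all the $s_i$. For $A\in\Str$, define
\[
L(A):=\bigoplus_{C\in\Str_0}\Lambda[\Hom_\Str(C,A)]\in\mathcal O.
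\]
Here $s_\eps$ is the multiplication by $\eps$. For $i\colon C'\to C$ in $\Str_0$, the map $s_i$ is the composition with $i$ on the summand indexed by $C$, and it is zero on the other summands.

\begin{lem}\label{lem_linear}
The functor $L\colon\Lambda[\Str]\to\mathcal O$ is fully faithful.
\end{lem}
\begin{proof}
Finitely many distinct morphisms $A\to B$ remain distinct on a suitable finite substructure of $A$, so $L$ is faithful.

A morphism $L(A)\to L(B)$ is the same as a $\Lambda$-linear natural transformation $\tau\colon\Lambda[\Hom(-,A)]\Rightarrow\Lambda[\Hom(-,B)]$ of functors on $\Str_0$ or, equivalently, on all countable structures. For a countable subset $C\subseteq A$, with the induced relations, let $t_C\in\Lambda[\Hom(C,B)]$ be the image under $\tau$ of the inclusion. These elements determine $\tau$, and $t_{C'}$ restricts to $t_C$ when $C\subseteq C'$. So the size $n(C)\in\N$ of the support of $t_C$ is a non-decreasing function of $C$. It is bounded, because a countable union of countable sets is countable. Choose $C_0$ where it attains its maximum $n$, and write $t_{C_0}=\sum_{j=1}^na_jf_j$.

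For $C\supseteq C_0$, each $f_j$ has an extension in the support of $t_C$, which has only $n$ elements. Hence $t_C=\sum_{j=1}^na_jf_j^C$, for unique extensions $f_j^C$ of $f_j$. By uniqueness, these are compatible as $C$ grows, and they glue to morphisms $\bar f_j\colon A\to B$. Then, $\tau$ is induced by $\sum_ja_j\bar f_j$.
\end{proof}

\begin{lem}\label{lem_corner}
There is a fully faithful additive functor $\Phi\colon\mathcal O\to\Mod(R)$, whose values are torsion-free, together with a natural exact sequence $0\to L\to\Phi(L)\to L[1/q]^{(\Omega)}\to0$.
\end{lem}
\begin{proof}
The $q$-adic completion $\widehat R$ contains $2^{\aleph_0}$ elements that are algebraically independent over $R$. For countable $R$ this follows by counting. For $R=\kk[x]$, one reduces to the prime field $\kk_0$, using that $\kk\otimes_{\kk_0}\kk_0[[x]]\to\kk[[x]]$ is injective. Fix such a family $(\pi_i,\rho_i)_{i\in\Omega}$.

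Given $L\in\mathcal O$, let $\overline L:=L\otimes_R\widehat R$, and consider its endomorphisms $t_i:=\pi_i+\rho_is_i$. As $L$ is free, the module of polynomials in the $\pi_i$ and $\rho_i$ with coefficients in $L[1/q]$ embeds in $\overline L[1/q]$. In particular, each $t_i$ is injective on $L[1/q]$, and the following sum is direct:
\[
\Psi(L):=L[1/q]\oplus\bigoplus_{i\in\Omega}t_iL[1/q]\subseteq\overline L[1/q].
\]
Define $\Phi(L):=\Psi(L)\cap\overline L$. This is a faithful additive functor with torsion-free values. Since $\overline L\cap L[1/q]=L$ and $\overline L+L[1/q]=\overline L[1/q]$, we have $\Phi(L)/L\cong\Psi(L)/L[1/q]\cong L[1/q]^{(\Omega)}$, naturally in $L$.

To see that $\Phi$ is full, take an $R$-linear map $f\colon\Phi(L)\to\Phi(L')$, and let $\bar f\colon\overline L\to\overline{L'}$ be the $\widehat R$-linear extension of $f_{\restriction L}$. As $\Phi(L)/L$ is $q$-divisible and $\bigcap_nq^n\overline{L'}=0$, the maps $f$ and $\bar f$ agree on $\Phi(L)$. Let $z\in L$. Both $f(z)$ and $\pi_0f(z)=f(t_0z)$ belong to $\Psi(L')$, so they are polynomials of degree $\leq1$. Hence $f(z)$ is constant, that is, $f(z)\in L'[1/q]\cap\overline{L'}=L'$. Finally,
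\[
f(t_iz)=\pi_if(z)+\rho_if(s_iz)\in\Psi(L'),
\]
and comparing the coefficients of $\pi_i$ and $\rho_i$ gives $f(s_iz)=s_if(z)$. Thus, $f_{\restriction L}$ is a morphism in $\mathcal O$, and $f=\Phi(f_{\restriction L})$.
\end{proof}

\begin{prop}\label{prop_linearization}
For $R=\Z$ or $R=\kk[x]$, there is a linearization $H$ of $\Str$ in $\Mod(R)$ such that all the complexes $\widetilde{HA}$ are pure-acyclic.
\end{prop}
\begin{proof}
Take $H:=\Phi\circ L$. The complex $\widetilde{L(A)}$ defined by $\eps$ is exact, as $L(A)$ is a free $\Lambda$-module. By the exact sequence of Lemma~\ref{lem_corner}, $\widetilde{HA}$ is exact too. Its cocycles are torsion-free, hence flat, so it is pure-acyclic.
\end{proof}

\subsection{Proof of the Main Theorem}
The implication ``(1)$\Rightarrow$(2)'' is Theorem~\ref{thm_WVP}. The implications ``(2)$\Rightarrow$(3,4)'' hold because the homotopy category of a model category is locally small. Suppose now that WVP fails. By Propositions~\ref{prop_ladder} and~\ref{prop_linearization}, Theorem~\ref{thm_large} applies to $\A=\Ab$, so both (3) and (4) fail. Finally, a pure-acyclic complex is acyclic relative to the injective class of pure-injective groups, and to the projective class of pure-projective groups. So the last assertion follows from the last assertion of Theorem~\ref{thm_large}.\qed

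\section{Examples and applications}\label{sec_examples}

\subsection{Classes for which no large cardinals are needed}

\begin{cor}\label{cor_examples}
Let $\A$ be a locally presentable Abelian category and $R$ a ring. The following classes are presentable, and so they induce model structures:
\begin{enumerate}
\item the injective class $\{J\in\A:\Hom_\A(f,J)\text{ is surjective for all }f\in\mathcal M\}$, for any set $\mathcal M$ of morphisms in $\A$; in particular, any definable class in $\Mod(R)$, and the class $\{J:\mathrm{Ext}^1_R(X,J)=0\text{ for all }X\in\X\}$, for any set $\X$ of modules;
\item any class of pure-injective $R$-modules that is closed under products and summands, as an injective class;
\item the projective class $\Add(\X)$, for any set $\X$ of objects in $\A$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Apply Lemma~\ref{lem_split}(2) to the transformation $(\Hom_\A(f,-))_{f\in\mathcal M}$ of functors $\A\to\mathrm{Set}^{\mathcal M}$. A definable class is of this form for a set of maps between finitely presented modules. For the last class, take the inclusions of the syzygies of the modules in $\X$ in projective modules.

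\smallskip\noindent
(2) Let $\mathcal G$ be the Grothendieck category of additive functors from finitely presented left $R$-modules to $\Ab$. The functor $M\mapsto M\otimes_R-$ from right $R$-modules to $\mathcal G$ is fully faithful and left adjoint to the evaluation at $R$. Moreover, it preserves products and it sends pure-injectives to injectives (see \cite[Section~12.1]{Prest}). So it sends our class to a class of injectives of $\mathcal G$ that is closed under products and summands. Such a class is the image of $\Inj(\mathcal G/\mathcal T)$ under the right adjoint $\mathcal G/\mathcal T\to\mathcal G$, for some hereditary torsion class $\mathcal T$ (see \cite[Section~8.3]{HPSV}). By Baer's criterion and (1), $\Inj(\mathcal G/\mathcal T)$ is presentable. To conclude, compose the right adjoints.

\smallskip\noindent
(3) Use the left adjoint $\mathrm{Set}^\X\to\A$ that sends $(\Gamma_X)_{X\in\X}$ to $\bigoplus_{X\in\X}X^{(\Gamma_X)}$. In this case, the model structure is due to \cite{CH}.
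\end{proof}

\subsection{Representations of quivers}
For path algebras, we can say exactly when the answer to (Q.1) depends on set theory.

\begin{cor}
Let $\kk$ be a field and $Q$ a finite quiver. The following are equivalent:
\begin{enumerate}
\item each injective class in $\Mod(\kk Q)$ induces a model structure;
\item each projective class in $\Mod(\kk Q)$ induces a model structure;
\item $Q$ is a disjoint union of Dynkin quivers, or WVP holds.
\end{enumerate}
\end{cor}
\begin{proof}
Under WVP, both (1) and (2) hold by Theorem~\ref{thm_WVP}. In the Dynkin case $\kk Q$ has finite representation type, so each module is pure-injective and a coproduct of finite-dimensional ones. Then (1) and (2) follow from Corollary~\ref{cor_examples}.

Suppose now that (3) fails. By Theorem~\ref{thm_large} and Propositions~\ref{prop_ladder} and~\ref{prop_linearization}, it is enough to find a fully faithful additive functor $\Mod(\kk[x])\to\Mod(\kk Q)$. As $Q$ contains a Euclidean subquiver (possibly a loop), and representations can be extended by zero, we may assume that $Q$ is Euclidean. Let $M\in\Mod(\kk[x])$. If the underlying graph of $Q$ is a cycle, put $M$ at each vertex, $x$ on one arrow, and the identity on the others. Otherwise, an extending vertex $e$ has a unique neighbour $e'$. Let $T$ be the indecomposable representation of the Dynkin quiver $Q\setminus\{e\}$ that corresponds to the highest root, so that $\mathrm{End}(T)=\kk$ and $\dim T_{e'}=2$. Extend $T\otimes_\kk M$ to $Q$ by putting $M$ at $e$, and the map $M\to M^2$ or $M^2\to M$ with components $1$ and $x$ on the remaining arrow. In both cases, a morphism between two such representations is given by a single $\kk$-linear map that commutes with $x$.
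\end{proof}

\subsection{Colocalizing subcategories of the homotopy category}
Casacuberta and Guti\'errez \cite{CG} proved that WVP is equivalent to the reflectivity of all the subcategories that are closed under products and fibres, in homotopy categories of stable locally presentable model categories. They point out that their counterexample is not closed under suspensions. Our construction gives a triangulated counterexample in $\K(\Ab)$, although it says nothing about their question on the homotopy category of spectra.

\begin{cor}
WVP holds if and only if each colocalizing subcategory of $\K(\Ab)$ is reflective.
\end{cor}
\begin{proof}
A colocalizing subcategory is thick and closed under products. So, under WVP, it is reflective by Lemmas~\ref{lem_WVP} and~\ref{lem_neeman}. If WVP fails, the Main Theorem gives a projective class $\Pcal$ in $\Ab$ that does not induce a model structure. By Theorem~\ref{thm_criterion} and Lemma~\ref{lem_neeman}, the colocalizing subcategory $\Ac_\Pcal$ is not reflective.
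\end{proof}

\end{document}
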